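\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title{Complex numbers badly approximable by algebraic numbers}
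\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 2$, let $\cB_n$ be the set of non-real complex numbers $z$ for which there is some $c>0$ such that
\[
|P(z)|\geq c\,H(P)^{-\frac{n-1}{2}}
\]
for every non-zero integer polynomial $P$ of degree at most $n$. We prove that $\cB_n$ is hyperplane absolute winning. Consequently, the complex numbers that are badly approximable by algebraic numbers of every bounded degree form a set of Hausdorff dimension $2$. This is the complex counterpart of a theorem of Beresnevich [Invent. Math. 202 (2015), 1199--1240]. For $n\geq3$, the powers of $z$ may be replaced by any holomorphic functions that are linearly independent over $\R$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H(P)$ denote the largest absolute value of the coefficients of a polynomial $P$. By Dirichlet's box principle, for every real transcendental number $x$ there are infinitely many $P\in\Z[X]$ of degree at most $n$ with $|P(x)|\ll H(P)^{-n}$. At a non-real transcendental number $z$, both the real and the imaginary part of $P(z)$ have to be made small. For $n\geq 2$, the same argument gives infinitely many solutions of
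\begin{equation}\label{Eq:Dirichlet}
|P(z)|\ll H(P)^{-\frac{n-1}{2}}.
\end{equation}
Sprind\v{z}uk \cite{Spr69} proved Mahler's conjecture that, for almost every number, neither exponent can be improved. An account of this theory is given in \cite{Bug04}.

It is much harder to find transcendental numbers at which these inequalities are optimal up to a constant factor. On the real line, continued fractions answer the question for $n=1$. For $n\geq 2$, it is a case of Davenport's problem on badly approximable points on curves; see \cite{Dav64} and \cite[Section 10.2]{Bug04}. Badziahin and Velani \cite{BV14} solved it for $n=2$. Beresnevich \cite{Ber15} solved it for every $n$ and showed that the set in question has full Hausdorff dimension. Yang \cite{Yan19} treated countable intersections, and Beresnevich, Nesharim, and Yang \cite{BNY22} proved that the set is absolute winning.

Less is known away from the real line. Kleinbock \cite{Kle04} extended the complex case of Sprind\v{z}uk's theorem to holomorphic functions that are linearly independent over $\R$. Bugeaud and Evertse \cite{BE09} studied the exponents of non-real algebraic numbers. However, the results on badly approximable points mentioned above concern a single real linear form, whereas \eqref{Eq:Dirichlet} concerns two. Badly approximable systems of linear forms are known to form a hyperplane absolute winning set \cite{BFS13}. For $n\geq 3$ this does not help, because the systems arising from \eqref{Eq:Dirichlet} fill only a surface in a space of dimension $2(n-1)$.

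In this paper, we settle the problem for non-real numbers. For $n\geq 2$, define
\[
\cB_n:=\Big\{z\in\C\setminus\R:\ \inf_{P} H(P)^{\frac{n-1}{2}}|P(z)|>0\Big\},
\]
where $P$ runs over the non-zero integer polynomials of degree at most $n$. Some points of $\cB_n$ are easy to find. By Liouville's inequality, it contains the non-real algebraic numbers of degree $n+1$. The case $n=2$ reduces to badly approximable vectors in $\R^2$ (see Section \ref{Sec:Main}). When $n$ is odd, splitting $P$ into its even and odd parts and applying Beresnevich's theorem gives a subset of $\cB_n$ of dimension $1$ on the imaginary axis. As far as we know, no transcendental element of $\cB_n$ had been found for any even $n\geq 4$.

We write $H(\alpha)$ for the height of the minimal polynomial over $\Z$ of an algebraic number $\alpha$. Hyperplane absolute winning sets are recalled in Section \ref{Sec:Basics}.

\begin{theorem}\label{Teo:Main}
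Let $\cB$ be the set of $z\in\C\setminus\R$ such that, for every $n\geq 2$, there is some $c=c(z,n)>0$ with the following properties.
\begin{enumerate}[\rm i.]
\item Every non-zero $P\in\Z[X]$ of degree at most $n$ satisfies $|P(z)|\geq c\,H(P)^{-\frac{n-1}{2}}$.
\item Every algebraic number $\alpha$ of degree at most $n$ satisfies $|z-\alpha|\geq c\,H(\alpha)^{-\frac{n+1}{2}}$.
\item For every large $T$, there is an algebraic number $\alpha$ of degree $n$ with
\[
H(\alpha)\leq T\quad\text{and}\quad |z-\alpha|\leq c^{-1}T^{-\frac{n+1}{2}}.
\]
\end{enumerate}
Then $\cB$ is hyperplane absolute winning. In particular, it meets every open disc in a set of Hausdorff dimension $2$.
\end{theorem}

All the elements of $\cB$ are transcendental. We derive Theorem \ref{Teo:Main} from a solution of Davenport's problem for holomorphic curves, in the setting of \cite{Kle04}.

\begin{theorem}\label{Teo:Holo}
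Let $n\geq 3$ and let $\Omega\subseteq\C$ be open and connected. Let $\bff=(f_0,\ldots,f_n)$ consist of holomorphic functions on $\Omega$ that are linearly independent over $\R$. Put
\[
\cB(\bff):=\Big\{z\in\Omega:\ \inf_{\bfp\in\Z^{n+1}\setminus\{0\}}\|\bfp\|^{\frac{n-1}{2}}\,|p_0f_0(z)+\cdots+p_nf_n(z)|>0\Big\}.
\]
Then $\cB(\bff)\cup(\C\setminus\Omega)$ is hyperplane absolute winning.
\end{theorem}

\begin{remark}
The functions need not be independent over $\C$, so we may take $\bff=(1,i,z,iz,\ldots,z^k,iz^k)$. Thus, in Theorem \ref{Teo:Main}, we can also require for every $k$ that $|P(z)|\gg H(P)^{-k}$ for all non-zero $P\in\Z[i][X]$ of degree at most $k$. For $k=1$, this is the classical notion of a badly approximable complex number \cite{DK04}. It amounts to having an infinite Hurwitz continued fraction with bounded partial quotients \cite{Hin19}.
\end{remark}

We prove Theorem \ref{Teo:Holo} by constructing a Cantor set on which a family of lattices stays bounded. The scheme of the construction is due to Beresnevich, Nesharim, and Yang \cite{BNY22}, who built on \cite{Ber15}. It imposes extra conditions along an auxiliary diagonal flow and propagates them by quantitative non-divergence, through a local and a global estimate. In \cite{BNY22}, the main flow expands a line and the local model is an action of $\mathrm{SL}_2(\R)$. Here, it expands a plane and the local model is $\mathrm{SL}_2(\C)$ acting on $\R^4$. This action has non-zero invariant bivectors, and the lattices need not be compatible with the complex structure. Our main new tool, Proposition \ref{Prop:Key}, overcomes these difficulties by using the decomposability of the multivectors attached to sublattices.

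Section \ref{Sec:Notation} lists our notation, and Section \ref{Sec:Basics} states the results that we quote. In Section \ref{Sec:Lattices}, we attach lattices to $\bff$ and describe how they vary on small discs. Section \ref{Sec:Geometry} contains the estimate for decomposable vectors. Theorems \ref{Teo:Holo} and \ref{Teo:Main} are proven in Sections \ref{Sec:Holo} and \ref{Sec:Main}, respectively. We close with some questions in Section \ref{Sec:Final}.

\section{Frequently used notation}\label{Sec:Notation}

\begin{enumerate}[1.]
\item We write $x\ll y$, or $y\gg x$, if $x\leq Cy$ for some constant $C>0$.
\item We identify $\C$ with $\R^2$. Unless otherwise stated, ranks, determinants, and exterior powers are taken over $\R$.
\item $\D(z;r)$ is the open disc of center $z$ and radius $r$. If $B=\D(z;r)$ and $t>0$, then $tB:=\D(z;tr)$.
\item $\|\cdot\|$ stands for the Euclidean norm, for the norm it induces on exterior powers, and for the operator norm.
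\item A $k$-vector is \textbf{decomposable} if it is non-zero and has the form $v_1\wedge\cdots\wedge v_k$. Its \textbf{span} is the span of $v_1,\ldots,v_k$. It is \textbf{integral} if the $v_j$ can be chosen with integer coordinates; in this case its norm is at least $1$.
\item If $h$ is a linear isomorphism from $\R^N$ onto a Euclidean space, then
\[
\delta(h):=\min\{\|h\bfp\|:\bfp\in\Z^N\setminus\{0\}\}.
\]
\item For $\bfp\in\R^{n+1}$, we put $F_{\bfp}:=p_0f_0+\cdots+p_nf_n$.
\end{enumerate}

\section{Basics on winning sets and decaying measures}\label{Sec:Basics}

\subsection{Winning sets}
The hyperplane absolute game was introduced in \cite{BFKRW}. In the plane, it is played as follows. Bob chooses $\beta\in(0,\frac13)$ and a closed disc. Whenever he has chosen a disc of radius $r$, Alice deletes a neighborhood of a line, of radius at most $\beta r$. Bob then chooses a closed disc of radius at least $\beta r$ in what remains of his previous disc. A set $S$ is \textbf{hyperplane absolute winning} (HAW) if Alice can ensure that the intersection of the discs meets $S$. Clearly, the complement of a line is HAW, and so is every set containing a HAW set.

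\begin{proposition}[{\cite[Section 2]{BFKRW}}]\label{Prop:HAW}
\leavevmode
\begin{enumerate}[\rm i.]
\item A HAW subset of $\R^2$ meets every open disc in a set of Hausdorff dimension $2$.
\item A countable intersection of HAW sets is HAW.
\item If $S$ is HAW, $U\subseteq\R^2$ is open, and $\varphi:U\to\R^2$ is a non-singular $C^1$ map, then $\varphi^{-1}(S)\cup(\R^2\setminus U)$ is HAW.
\item The set of badly approximable vectors, that is, of $x\in\R^2$ with $\inf_{q\in\N}q^{1/2}\operatorname{dist}(qx,\Z^2)>0$, is HAW.
\end{enumerate}
\end{proposition}

\begin{definition}
A non-zero Borel measure $\mu$ on $\C$ with compact support $K$ is \textbf{admissible} if it is Ahlfors regular and absolutely decaying. This means that there are $s,\kappa,r_0>0$ such that
\[
r^s\ll\mu(\D(z;r))\ll r^s
\quad\text{and}\quad
\mu\big(\{w\in\D(z;r):\operatorname{dist}(w,\ell)<tr\}\big)\ll t^{\kappa}\mu(\D(z;r))
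\]
for all $z\in K$, $0<r\leq r_0$, $t>0$, and all lines $\ell$.
\end{definition}

\begin{proposition}[{\cite[Section 2]{BNY21}}]\label{Prop:Criterion}
A Borel subset of $\C$ that meets the support of every admissible measure is HAW.
\end{proposition}

\subsection{The support of an admissible measure}
In the rest of this section, $\mu$ is admissible with support $K$, and the implied constants depend only on $\mu$. The next statement is \cite[Theorem 2.1]{KRS12} for the doubling metric space $K$ and the ratio $\frac14$.

\begin{proposition}\label{Prop:Cubes}
There are finite Borel partitions $\cQ_q$ of $K$, $q\in\N$, each refining the previous one, such that every $Q\in\cQ_q$ contains a point $z_Q$ with
\[
K\cap\D\big(z_Q;\tfrac16 4^{-q}\big)\subseteq Q\subseteq B_Q:=\D(z_Q;2\cdot4^{-q}).
\]
\end{proposition}

We call the elements of $\cQ_q$ \textbf{cells} of level $q$. Ahlfors regularity gives
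\begin{equation}\label{Eq:CellMass}
0<\mu(B_Q)\ll\mu(Q).
\end{equation}
For $z\in K$ and $0<r\leq r_0$, write
\[
\cW(z,r):=\{w\in\D(0;1):z+rw\in K\}.
\]

\begin{lemma}\label{Lem:Norming}
\leavevmode
\begin{enumerate}[\rm i.]
\item Let $\varphi$ be real analytic on a connected open set, and let $B$ be a disc in this set with center in $K$. If $\varphi$ vanishes on $K\cap B$, then $\varphi=0$.
\item Let $\varphi(w)$ be a real polynomial of degree at most $2$ in $\real w$ and $\imag w$ whose largest coefficient has absolute value $1$. Then $\sup_{\cW(z,r)}|\varphi|\gg1$ for all $z\in K$ and $0<r\leq r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By absolute decay, there is some $\beta>0$ such that, for $z\in K$, $r\leq r_0$, and any line, some point of $K\cap\D(z;r)$ lies at distance at least $\beta r$ from the line. Take the line through $z$ orthogonal to $\nabla\varphi(z)$. If the Hessian of $\varphi$ has norm at most $A$ on $\D(z;r)$, then Taylor's formula yields
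\begin{equation}\label{Eq:Gradient}
\beta r\,\|\nabla\varphi(z)\|\leq 2\sup_{K\cap\D(z;r)}|\varphi|+Ar^2.
\end{equation}

For part i, let $r\to0$ to see that $\nabla\varphi$ vanishes on $K\cap B$. By induction, so do all the derivatives of $\varphi$. Hence, $\varphi=0$.

For part ii, put $\cW=\cW(z,r)$ and $\eta=\sup_{\cW}|\varphi|$. Part i gives $\eta>0$, and we may assume $\eta\leq\frac14$. After rescaling, \eqref{Eq:Gradient} holds with $\cW$ in place of $K$ for discs contained in $\D(0;1)$. Using discs of radius $\sqrt\eta$, we get $\|\nabla\varphi\|\ll\sqrt\eta$ on $\cW\cap\D(0;\frac12)$. Next, apply \eqref{Eq:Gradient} on $\D(0;\frac12)$ to the partial derivatives of $\varphi$, for which $A=0$. It shows that the second derivatives of $\varphi$ are $O(\sqrt\eta)$. Since $0\in\cW$, all the coefficients of $\varphi$ are $O(\sqrt\eta)$, so $\eta\gg1$.
\end{proof}

\subsection{Quantitative non-divergence}
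A function $\varphi$ is \textbf{$(C,\nu)$-good} on an open set $U$ if every disc $B\subseteq U$ centered in $K$ satisfies
\[
\mu\big(\{z\in B:|\varphi(z)|<t\sup\nolimits_{K\cap B}|\varphi|\}\big)\leq Ct^{\nu}\mu(B)\quad\text{for all }t>0.
\]
If $1,\varphi_1,\ldots,\varphi_k$ are linearly independent real analytic functions on a disc, then $(\varphi_1,\ldots,\varphi_k)$ is non-degenerate at every point. Hence, \cite[Proposition 7.3]{KLW04} gives the following.

\begin{proposition}\label{Prop:Good}
Let $\mathcal V$ be a finite-dimensional space of real analytic functions on a disc centered at $z_*\in K$. There are $C,\nu>0$ and a neighborhood of $z_*$ on which every element of $\mathcal V$ is $(C,\nu)$-good.
\end{proposition}

We use the theorem of Kleinbock and Margulis \cite{KM98} in its version for doubling measures; see \cite[Theorem 4.3]{KLW04} and \cite[Theorem 2.2]{Kle08}.

\begin{proposition}\label{Prop:QND}
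Given $N\in\N$ and $C,\nu>0$, there is some $C'=C'(\mu,N,C,\nu)$ with the following property. Let $B$ be a disc centered in $K$, let $h:3^NB\to\mathrm{GL}_N(\R)$ be continuous, and let $0<\rho\leq1$. Assume that, for $1\leq k\leq N$ and every integral decomposable $k$-vector $\gamma$, the function $z\mapsto\|h(z)\gamma\|$ is $(C,\nu)$-good on $3^NB$ and its supremum over $K\cap B$ is at least $\rho$. Then
\[
\mu\big(\{z\in B:\delta(h(z))<t\}\big)\leq C'(t/\rho)^{\nu}\mu(B)\quad\text{for all }t>0.
\]
\end{proposition}

\section{Lattices attached to holomorphic functions}\label{Sec:Lattices}

Until the end of Section \ref{Sec:Holo}, we fix $n$, $\Omega$, and $\bff$ as in Theorem \ref{Teo:Holo}, and an admissible measure $\mu$ whose support $K$ lies in $\Omega$. Implied constants may depend on these data and on the maps $L_z$ and the disc $U$ chosen below.

\subsection{Values and derivatives}

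\begin{lemma}\label{Lem:Eval}
Let $W$ be a real vector space of dimension $k\geq1$ consisting of holomorphic functions on a disc. At some point of the disc, the evaluation map $W\to\C$ has rank $\min\{k,2\}$.
\end{lemma}

\begin{proof}
This is clear for $k=1$. Otherwise, take $F,G\in W$ linearly independent over $\R$. The function $F/G$ is either a non-real constant or an open map. In both cases, it takes a non-real value at a point where $G\neq0$.
\end{proof}

\begin{lemma}\label{Lem:Jet}
There is some $z_*\in K$ such that the map $\bfp\mapsto(F_\bfp(z_*),F'_\bfp(z_*))$ from $\R^{n+1}$ to $\C^2$ is surjective.
\end{lemma}

\begin{proof}
We may discard $f_4,\ldots,f_n$ and regard $\bff$ as a map to $\C^4$. In this proof, linear algebra is over $\C$. Put $\omega:=\bff\wedge\bff'$. The real determinant of $\bfp\mapsto(F_\bfp(z),F'_\bfp(z))$ is a non-zero constant multiple of $\omega(z)\wedge\overline{\omega(z)}$. By Lemma \ref{Lem:Norming}.i, it suffices to show that it does not vanish identically.

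Suppose that it does. The function $\omega(z)\wedge\overline{\omega(w)}$ is holomorphic in $z$, antiholomorphic in $w$, and zero on the diagonal. Therefore,
\begin{equation}\label{Eq:Polar}
\omega(z)\wedge\overline{\omega(w)}=0\quad\text{for all }z,w\in\Omega.
\end{equation}
Let $V$ be the span of $\bff(\Omega)$. No non-zero linear form with real coefficients vanishes on $V$, so $V+\overline V=\C^4$. In particular, $\dim V\geq2$, and so the zeros of $\omega$ are isolated.

If $\dim V=2$, then $V\cap\overline V=0$, and $\omega(z)$ has span $V$ whenever it is non-zero. This contradicts \eqref{Eq:Polar}.

If $\dim V\geq3$, take any $w$ with $\omega(w)\neq0$ and let $T_w$ be the span of $\overline{\omega(w)}$. By \eqref{Eq:Polar}, the image of $\bff$ in $\C^4/T_w$ has zero Wronskian, so it stays in a fixed line. Hence, $V+T_w$ has dimension at most $3$, which forces $\dim V=3$ and $T_w\subseteq V$. Thus, $\overline{\bff(w)}\in V$ for a dense set of $w$. It follows that $\overline V\subseteq V$, contradicting $V+\overline V=\C^4$.
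\end{proof}

Consider the Euclidean space of dimension $n+1$
\[
E=E_0\oplus E_1\oplus E_2:=\C\oplus\C\oplus\R^{n-3}.
\]
By Lemma \ref{Lem:Jet}, there is a linear map $\Pi:\R^{n+1}\to E_2$ such that
\[
L_z:\R^{n+1}\to E,\qquad L_z\bfp:=\big(F_\bfp(z),F'_\bfp(z),\Pi\bfp\big),
\]
is invertible for $z=z_*$. For linear maps $g$ of $E$ and multivectors $\gamma$, the functions $z\mapsto\|gL_z\gamma\|^2$ lie in the finite-dimensional space spanned by the products of two minors of $L_z$. By Proposition \ref{Prop:Good}, we can fix $C,\nu>0$ and a disc $U$ centered at $z_*$ such that:
\begin{itemize}
\item the closure of $U$ lies in $\Omega$, and $L_z$ is invertible at each of its points;
\item all the functions $z\mapsto\|gL_z\gamma\|$ are $(C,\nu)$-good on $U$.
\end{itemize}
Proposition \ref{Prop:QND} with $\rho=\min\{1,\inf_U|\det L_z|\}$ now takes the following form.

\begin{lemma}\label{Lem:QND}
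Let $g\in\mathrm{SL}(E)$ and let $B$ be a disc centered in $K$ with $3^{n+1}B\subseteq U$. Assume that
\begin{equation}\label{Eq:Hyp}
\sup_{z\in K\cap B}\|gL_z\gamma\|\geq1
\end{equation}
for $1\leq k\leq n$ and every integral decomposable $k$-vector $\gamma$. Then
\[
\mu\big(\{z\in B:\delta(gL_z)<t\}\big)\ll t^{\nu}\mu(B)\quad\text{for all }t>0.
\]
\end{lemma}

\subsection{Diagonal and unipotent maps}
Let $\diag(s_0,s_1,s_2)$ be the map that multiplies $E_j$ by $s_j$. For $t\in\R$ and $w\in\C$, define
\begin{align*}
a(t)&:=4^{-\frac{2t}{n+1}}\diag(4^t,1,1), & d(t)&:=\diag(2^t,2^{-t},1),\\
b(t)&:=4^{-\frac{2t}{n+1}}\diag(2^t,2^t,1), & u(w)(x_0,x_1,x_2)&:=(x_0+wx_1,x_1,x_2).
\end{align*}
These maps have determinant $1$. We have $a(t)=b(t)d(t)$, and $b(t)$ commutes with all of them. Put
\[
g(q,l):=b(l)a(q).
\]
Then $g(q,l)=d(l)g(q-l,2l)$ and, for every $\zeta\in\C$,
\begin{equation}\label{Eq:Commute}
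g(q,l)u(\zeta)=u(4^q\zeta)\,g(q,l)=d(l)\,u(4^{q-l}\zeta)\,g(q-l,2l).
\end{equation}

\begin{lemma}\label{Lem:Linear}
The following holds for every large $q$, all $0\leq l\leq q/8$, and all $z,z_0\in U$.
\begin{enumerate}[\rm i.]
\item If $|z-z_0|\leq4^{l-q+1}$, then
\[
g(q,l)L_z=(1+\Delta)\,g(q,l)\,u(z-z_0)L_{z_0}\quad\text{with }\|\Delta\|\leq\tfrac12.
\]
\item If $|z-z_0|\leq4^{-q+1}$, then $\delta(g(q,l)L_z)\leq8\,\delta(g(q,l)L_{z_0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta=z-z_0$. By Taylor's formula, the components of $L_z-u(\zeta)L_{z_0}$ in $E_0$, $E_1$, and $E_2$ are $O(|\zeta|^2)$, $O(|\zeta|)$, and $0$, respectively. Since the inverse of $u(\zeta)L_{z_0}$ is bounded, we have $L_z=(1+R)u(\zeta)L_{z_0}$, where the components of $R$ obey the same bounds.

Now, $g(q,l)=\diag(s_0,s_1,s_2)$ with $s_0/s_1=4^q$ and $s_1/s_2=2^l$. Hence, $\Delta:=g(q,l)Rg(q,l)^{-1}$ satisfies
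\[
\|\Delta\|\ll4^q2^l|\zeta|^2+2^l|\zeta|\ll4^{\frac{5l}{2}-q}\leq2^{-q}.
\]
This proves part i. Part ii follows from part i and the first equality in \eqref{Eq:Commute}, because $\|u(4^q\zeta)\|\leq5$.
\end{proof}

\section{Geometry of decomposable vectors}\label{Sec:Geometry}

Let $\pi$ be the orthogonal projection of $\bigwedge^kE$ onto the span of the standard basis $k$-vectors that have exactly $\min\{k,2\}$ factors in $E_0$. If $v$ is decomposable with span $W$, then
\begin{equation}\label{Eq:Rank}
\pi v\neq0\quad\text{if and only if}\quad\text{the projection }W\to E_0\text{ has rank }\min\{k,2\}.
\end{equation}
In this section, $\cW$ is any of the sets $\cW(z,r)$ with $z\in K$ and $0<r\leq r_0$. The implied constants do not depend on $z$ or $r$.

\begin{lemma}\label{Lem:Expand}
If $x\in\bigwedge^j(E_0\oplus E_1)$ is decomposable, $1\leq j\leq3$, and $t\geq0$, then
\[
\sup_{w\in\cW}\|d(t)u(w)x\|\gg2^t\|x\|.
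\]
\end{lemma}

\begin{proof}
On the image of $\bigwedge^j(E_0\oplus E_1)$ under $\pi$, the map $d(t)$ is multiplication by $2^t$ if $j\in\{1,3\}$, and by $4^t$ if $j=2$. Thus,
\[
\|d(t)u(w)x\|\geq2^t\|\pi u(w)x\|.
\]
The coordinates of $\pi u(w)x$ are polynomials in $\real w$ and $\imag w$. Their degree is at most $2$, since $u(w)-1$ is linear in $w$ and takes values in the plane $E_0$.

Identify $(x_0,x_1)\in E_0\oplus E_1$ with the holomorphic function $w\mapsto x_0+wx_1$. Lemma \ref{Lem:Eval}, applied to the span of $x$, and \eqref{Eq:Rank} show that the above polynomials are not all zero. The decomposable vectors of norm $1$ form a compact set, so one of the polynomials has a coefficient of absolute value $\gg\|x\|$. We conclude by Lemma \ref{Lem:Norming}.ii.
\end{proof}

The maps $d(t)u(w)$ fix some decomposable vectors of $\bigwedge^kE$. The next result says that a decomposable vector which they fail to expand is contracted by the flow $b$ in one of the two time directions.

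\begin{proposition}\label{Prop:Key}
Let $v\in\bigwedge^kE$ be decomposable, with $1\leq k\leq n$, and let $t\geq0$. There is some $\tau\in\{-t/8,t/8\}$ such that
\[
\|b(\tau)v\|\ll4^{-\frac{t}{4(n+1)}}\sup_{w\in\cW}\|d(t)u(w)v\|.
\]
\end{proposition}

\begin{proof}
Call $S$ the supremum. On the span of $v$, the squared norm of the component in $E_0\oplus E_1$ is a quadratic form. Diagonalize it in an orthonormal basis. After rescaling one vector of this basis, we obtain
\[
v=(x_1+y_1)\wedge\cdots\wedge(x_k+y_k),
\]
where the $x_j\in E_0\oplus E_1$ are pairwise orthogonal and so are the $y_j\in E_2$. Some of these vectors may be zero, and at most four of the $x_j$ are non-zero.

For $I\subseteq\{1,\ldots,k\}$, put
\[
x_I:=\bigwedge_{j\in I}x_j,\qquad y^I:=\bigwedge_{j\notin I}y_j,\qquad m_I:=\|x_I\|\,\|y^I\|=\prod_{j\in I}\|x_j\|\prod_{j\notin I}\|y_j\|.
\]
Then $v=\sum_I\pm\,x_I\wedge y^I$, and the $y^I$ are pairwise orthogonal in the exterior algebra of $E_2$. The map $d(t)u(w)$ preserves $E_0\oplus E_1$ and is the identity on $E_2$. Therefore,
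\begin{align}
\|d(t)u(w)v\|^2&=\sum_I\|d(t)u(w)x_I\|^2\,\|y^I\|^2,\label{Eq:Pyth1}\\
\|b(\tau)v\|^2&=\sum_I\big(4^{\tau e_I}m_I\big)^2,\quad\text{where }e_I:=\frac{\#I}{2}-\frac{2k}{n+1}.\label{Eq:Pyth2}
\end{align}
Only the sets with $\#I\leq4$ contribute, and they satisfy $|e_I|\leq2$. The map $d(t)u(w)$ has determinant $1$ on $E_0\oplus E_1$. So \eqref{Eq:Pyth1} and Lemma \ref{Lem:Expand} give
\[
m_I\leq S\quad\text{if }\#I\in\{0,4\},\qquad m_I\ll2^{-t}S\quad\text{if }1\leq\#I\leq3.
\]

There is at most one set $J$ with $\#J=4$ and $m_J\neq0$. If it exists, take any $j\in J$ and note that
\[
m_\varnothing\,m_J=m_{\{j\}}\,m_{J\setminus\{j\}}\ll(2^{-t}S)^2.
\]
Hence, in every case, $m_I\ll2^{-t}S$ for all $I$ other than a single set $I_0$, which is either $\varnothing$ or $J$. Since $1\leq k\leq n$, we have
\[
e_\varnothing\leq-\frac{2}{n+1}\quad\text{and}\quad e_J\geq\frac{2}{n+1}.
\]
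Choose $\tau=\pm t/8$ with sign opposite to that of $e_{I_0}$. Then \eqref{Eq:Pyth2} yields
\[
\|b(\tau)v\|\ll4^{-\frac{t}{4(n+1)}}S+4^{\frac t4}2^{-t}S\ll4^{-\frac{t}{4(n+1)}}S.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Teo:Holo}}\label{Sec:Holo}

We construct a point of $K\cap\cB(\bff)$ by removing cells level by level. We first state the conditions that the remaining cells must satisfy. Then, we bound the measure of the cells that fail them.

\subsection{Choice of parameters}
Put
\[
\theta:=\frac{1}{2(n+1)}\leq\frac18,\qquad\eps:=\frac{1}{24n(n+1)},\qquad\sigma:=\nu\eps.
\]
Fix $q_0\in\N$ so large that $4^{-q_0}\leq r_0$ and that the cell $Q_0\in\cQ_{q_0}$ containing $z_*$ satisfies
\[
\D\big(z;2\cdot3^{n+1}4^{-q_0}\big)\subseteq U\quad\text{for all }z\in Q_0.
\]
Thus, $3^{n+1}B_Q\subseteq U$ for every cell $Q\subseteq Q_0$ of level at least $q_0$.

Let $m\geq q_0$ be a large integer, to be chosen last. Until Subsection \ref{Sub:End}, the implied constants may depend on $Q_0$, but not on $m$, $q$, or $l$. We say that $z\in Q_0$ is \textbf{$q$-safe} if
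\[
\delta(g(q,l)L_z)\geq4^{-\eps l}\quad\text{for every integer }l\text{ with }m\leq l\leq\theta q.
\]
This condition is vacuous when $q<m/\theta$. For integers $q$ and $l$ with $m\leq l\leq\theta q$, define
\[
X(q,l):=\big\{z\in Q_0:\delta(g(q,l)L_z)<8\cdot4^{-\eps l}\big\}.
\]
If $m$ is large, Lemma \ref{Lem:Linear} applies to all these pairs $(q,l)$.

\subsection{Local estimate}

\begin{lemma}\label{Lem:Local}
Let $m$ be large and $m\leq l\leq\theta q/4$. Then $q-l>q_0$. Moreover, if $Q\subseteq Q_0$ is a cell of level $q-l$ and $z_Q$ is $(q-l)$-safe, then
\[
\mu(Q\cap X(q,l))\ll4^{-\sigma l}\mu(Q).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Eq:Range}
\theta(q-l)\geq\theta q-l\geq3l,
\end{equation}
so $q-l>q_0$. In view of Lemma \ref{Lem:QND} and \eqref{Eq:CellMass}, it suffices to verify \eqref{Eq:Hyp} for $g=g(q,l)$ and $B=B_Q$.

Suppose that \eqref{Eq:Hyp} fails for an integral decomposable $k$-vector $\gamma$ with $1\leq k\leq n$. Put
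\[
v:=g(q-l,2l)L_{z_Q}\gamma\quad\text{and}\quad\cW:=\cW(z_Q,4^{l-q}).
\]
For $w\in\cW$, the point $z=z_Q+4^{l-q}w$ belongs to $K\cap B_Q$. Lemma \ref{Lem:Linear}.i and \eqref{Eq:Commute} give
\[
\|d(l)u(w)v\|=\|(1+\Delta)^{-1}g(q,l)L_z\gamma\|\leq2^k.
\]
By Proposition \ref{Prop:Key}, there is some $\tau=\pm l/8$ with $\|b(\tau)v\|\ll4^{-l/(4(n+1))}$. The integer $l':=\lceil2l+\tau\rceil$ lies in $[l,3l]$, and
\[
\|g(q-l,l')L_{z_Q}\gamma\|=\|b(l'-2l)v\|\ll4^{-\frac{l}{4(n+1)}}.
\]
The left-hand side is the covolume of a subgroup of rank $k\leq n$ of the lattice $g(q-l,l')L_{z_Q}\Z^{n+1}$. Minkowski's first theorem then implies
\[
\delta\big(g(q-l,l')L_{z_Q}\big)\ll4^{-\frac{l}{4n(n+1)}}=4^{-6\eps l}.
\]
On the other hand, $m\leq l'\leq\theta(q-l)$ by \eqref{Eq:Range}. Since $z_Q$ is $(q-l)$-safe, the same quantity is at least $4^{-\eps l'}\geq4^{-3\eps l}$. As $l\geq m$, the two bounds are incompatible when $m$ is large.
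\end{proof}

\subsection{Global estimate}

\begin{lemma}\label{Lem:Global}
If $m$ is large and $m\leq l\leq\theta q$, then
\[
\mu(X(q,l))\ll4^{-\sigma l}\mu(Q_0).
\]
\end{lemma}

\begin{proof}
We verify \eqref{Eq:Hyp} for $g=g(q,l)$ and $B=B_{Q_0}$. Let $\gamma\in\bigwedge^k\R^{n+1}$ be decomposable, with $1\leq k\leq n$. As $\bfp$ runs over the span of $\gamma$, the functions $F_\bfp$ form a real vector space of dimension $k$. By Lemma \ref{Lem:Eval} and \eqref{Eq:Rank}, the real analytic map $z\mapsto\pi L_z\gamma$ is not identically zero on $B$. By Lemma \ref{Lem:Norming}.i, it is not identically zero on $K\cap B$. Compactness of the set of decomposable vectors of norm $1$ gives
\[
\sup_{z\in K\cap B}\|\pi L_z\gamma\|\gg\|\gamma\|.
\]

On the image of $\pi$, the map $a(q)$ is multiplication by $4^{q(n-1)/(n+1)}$ if $k=1$, and by $4^{2q(n+1-k)/(n+1)}$ if $k\geq2$. Both factors are at least $4^{2q/(n+1)}$. Also, $b(l)$ is diagonal and its eigenvalues on $\bigwedge^kE$ are at least $4^{-2l}\geq4^{-q/(n+1)}$. Hence, when $\gamma$ is integral,
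\[
\sup_{z\in K\cap B}\|g(q,l)L_z\gamma\|\gg4^{\frac{q}{n+1}}\geq4^{2m}.
\]
So \eqref{Eq:Hyp} holds if $m$ is large. The result follows from Lemma \ref{Lem:QND} and \eqref{Eq:CellMass}.
\end{proof}

\subsection{Construction of a Cantor subset}
Put $K_{q_0}:=Q_0$. For $q>q_0$, let $K_q$ be the union of the cells of level $q$ that are contained in $K_{q-1}$ and consist only of $q$-safe points. Write $M_q:=\mu(K_q)$. The induction below is of the kind used in \cite{PS10} and \cite{BV11}.

\begin{lemma}\label{Lem:Cantor}
Let $\eta:=\sigma\theta/8$. If $m$ is large, then $M_q\geq4^{-\eta}M_{q-1}$ for every $q>q_0$. In particular, every $K_q$ is non-empty.
\end{lemma}

\begin{proof}
A cell removed at level $q$ contains a point $z_0$ with $\delta(g(q,l)L_{z_0})<4^{-\eps l}$ for some $l\in[m,\theta q]$. The cell has diameter at most $4^{-q+1}$, so it lies in $X(q,l)$ by Lemma \ref{Lem:Linear}.ii. Therefore,
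\begin{equation}\label{Eq:Removed}
M_{q-1}-M_q\leq\sum_{m\leq l\leq\theta q}\mu\big(K_{q-1}\cap X(q,l)\big).
\end{equation}
Assume that the lemma holds for all indices smaller than $q$. Then
\[
M_j\leq4^{\eta(q-j)}M_{q-1}\quad\text{for }q_0\leq j<q.
\]

If $l\leq\theta q/4$, we apply Lemma \ref{Lem:Local} to each cell of level $q-l$ in $K_{q-l}$. Since $K_{q-1}\subseteq K_{q-l}$, we obtain
\[
\mu\big(K_{q-1}\cap X(q,l)\big)\ll4^{-\sigma l}M_{q-l}\leq4^{-\sigma l+\eta l}M_{q-1}\leq2^{-\sigma l}M_{q-1}.
\]
If $l>\theta q/4$, then $\eta q<\sigma l/2$, and Lemma \ref{Lem:Global} gives
\[
\mu(X(q,l))\ll4^{-\sigma l}M_{q_0}\leq4^{-\sigma l+\eta q}M_{q-1}\leq2^{-\sigma l}M_{q-1}.
\]
Substituting in \eqref{Eq:Removed}, we get
\[
M_{q-1}-M_q\leq C_0M_{q-1}\sum_{l\geq m}2^{-\sigma l},
\]
where $C_0$ depends neither on $m$ nor on $q$. The induction closes once $m$ is so large that $C_0\sum_{l\geq m}2^{-\sigma l}\leq1-4^{-\eta}$.
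\end{proof}

\subsection{End of the proof}\label{Sub:End}

\begin{proof}[Proof of Theorem \ref{Teo:Holo}]
The set $\cB(\bff)\cup(\C\setminus\Omega)$ is Borel. By Proposition \ref{Prop:Criterion}, we must show that it meets the support $K$ of any admissible measure. This is obvious if $K\not\subseteq\Omega$, so we may assume that we are in the setting above.

Fix $m$ as in Lemma \ref{Lem:Cantor}. The closures of the sets $K_q$ are nested non-empty compact subsets of $K\cap U$. Let $z$ be a point in all of them. By continuity,
\[
\|g(q,m)L_z\bfp\|\geq4^{-\eps m}\quad\text{for all integers }q\geq m/\theta\text{ and all }\bfp\in\Z^{n+1}\setminus\{0\}.
\]
Since $b(m)$ is a fixed map, there is some $c>0$ such that all these $q$ and $\bfp$ satisfy
\[
4^{\frac{(n-1)q}{n+1}}|F_\bfp(z)|+4^{-\frac{2q}{n+1}}\|\bfp\|\geq2c.
\]
Given $\bfp$, take the least integer $q\geq m/\theta$ for which the second term is at most $c$. Then $4^{2q/(n+1)}\ll\|\bfp\|$, and so
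\[
|F_\bfp(z)|\geq c\,4^{-\frac{(n-1)q}{n+1}}\gg\|\bfp\|^{-\frac{n-1}{2}},
\]
with constants independent of $\bfp$. Hence, $z\in K\cap\cB(\bff)$.
\end{proof}

\section{Proof of Theorem \ref{Teo:Main}}\label{Sec:Main}

We show that $\bigcap_{n\geq2}\cB_n$ is HAW and that its elements satisfy parts ii and iii. The statement on the dimension then follows from Proposition \ref{Prop:HAW}.i. In this section, the implied constants depend only on $z$ and $n$.

\begin{enumerate}[\rm i.]
\item For $n\geq3$, apply Theorem \ref{Teo:Holo} with $\Omega=\C$ and $\bff=(1,z,\ldots,z^n)$. Since $\C\setminus\R$ is HAW, so is $\cB_n=\cB(\bff)\setminus\R$.

For $n=2$, write $z=x+iy$ with $y\neq0$, and let $P=p_2X^2+p_1X+p_0$. From $z^2=2xz-|z|^2$, we obtain
\[
|P(z)|\gg\max\big\{|p_1+2xp_2|,\ \big|p_0-|z|^2p_2\big|\big\}.
\]
Thus, $z\in\cB_2$ whenever $(2x,|z|^2)$ is a badly approximable vector. The map $z\mapsto(2x,|z|^2)$ has Jacobian $4y$, so it is non-singular on $\C\setminus\R$. By Proposition \ref{Prop:HAW}, the set $\cB_2$ is HAW, and so is $\bigcap_{n\geq2}\cB_n$.

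\item Let $z\in\cB_n$ and let $P$ be the minimal polynomial over $\Z$ of an algebraic number $\alpha$ of degree at most $n$. We may assume $|z-\alpha|\leq1$. Then
\[
H(\alpha)^{-\frac{n-1}{2}}\ll|P(z)|=|P(z)-P(\alpha)|\ll H(\alpha)\,|z-\alpha|.
\]

\item We use the method of Davenport and Schmidt \cite{DS69}. Let $z\in\cB_n$. For large $Y$, consider the symmetric convex body
\[
\cK:=\big\{P\in\R[X]:\deg P\leq n,\ H(P)\leq Y,\ |P(z)|\leq Y^{-\frac{n-1}{2}}\big\}.
\]
As $z\notin\R$, the value $P(z)$ and the coefficients $p_2,\ldots,p_n$ are linear coordinates on the space of polynomials. Hence, the volume of $\cK$ is $\gg Y^{-(n-1)}Y^{n-1}=1$.

If $t\cK$ contains a non-zero integer polynomial, then $(tY)^{-(n-1)/2}\ll tY^{-(n-1)/2}$, so $t\gg1$. By Minkowski's second theorem, all the successive minima of $\cK$ are $\ll1$. Therefore, there is some $C_1$, independent of $Y$, such that every translate of $C_1\cK$ contains an integer polynomial congruent to $X^n+2$ modulo $4$.

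Take such a polynomial $P$ in the translate centered at $AY(X-z)(X-\overline z)$, where $A>0$ is a constant. Then $|P'(z)|\geq2AY|\imag z|-O(Y)$, and the last term does not depend on $A$. Fixing $A$ large enough, we have
\[
|P(z)|\ll Y^{-\frac{n-1}{2}},\qquad|P'(z)|\geq Y,\qquad H(P)\leq C_2Y
\]
for some $C_2$ independent of $Y$. By Eisenstein's criterion, $P$ has degree $n$ and is irreducible over $\Q$. Its root $\alpha$ nearest to $z$ has degree $n$ and satisfies
\[
H(\alpha)\leq C_2Y\quad\text{and}\quad|z-\alpha|\leq n\,\frac{|P(z)|}{|P'(z)|}\ll Y^{-\frac{n+1}{2}}.
\]
Choosing $Y=T/C_2$ finishes the proof.\qed
\end{enumerate}

\section{Concluding remarks and open problems}\label{Sec:Final}

The real analogs of the sets $\cB_n$ are absolute winning in the sense of McMullen \cite{McM10}; see \cite{BNY22}. In the plane, this property is stronger than being HAW, and it fails for every even $n$. Indeed, let $|z|=1$ and $n=2h$. For every large $Y$, the box principle gives a non-zero $R\in\Z[X]$ of degree at most $h$ with $H(R)\leq Y$ and $|R(2\real z)|\ll Y^{-h}$. The polynomial $P=X^hR(X+X^{-1})$ satisfies $H(P)\ll Y$ and $|P(z)|\ll Y^{-n/2}$. So $\cB_n$ misses the unit circle, whereas an absolute winning set meets every circle.

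This example raises the question of which real analytic arcs meet $\cB_n$ in a set of dimension $1$. Our argument does not answer it, because Lemma \ref{Lem:Expand} is false for $j=2$ when $w$ is confined to a line.

Finally, our proof gives no control of the constants $c(z,n)$ in Theorem \ref{Teo:Main} as $n$ grows. It would be interesting to know how slowly they can decay for a fixed non-real number $z$.

\end{document}
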